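\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\mld}{\mathrm{mld}}
\newcommand{\tmld}{\mathrm{tmld}}
\newcommand{\MLD}{\mathrm{MLD}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\LCT}{\mathrm{LCT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The ACC for $a$-lcts and the ACC for mlds]{A short proof of the equivalence of the ACC for $a$-lc thresholds and the ACC for minimal log discrepancies in $[0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

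\begin{abstract}
We give a short proof of Jihao Liu's theorem that, in each dimension, the ACC for $a$-lc thresholds for all $0\le a<1$ is equivalent to the absence of accumulation points from below of minimal log discrepancies in $[0,1)$. We also recover the refinement in which the ACC for thresholds is assumed only for finite coefficient sets. The proof is a descent on the number of divisors with small log discrepancy. It needs no inversion of adjunction, no induction on dimension, no multiplicity estimates and no complements with real coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties below are normal, quasi-projective and defined over $\mathbb C$.

We compare two ways of measuring a singularity: by its smallest log discrepancy, and by how much of a divisor can be added before some log discrepancy falls below a prescribed level.

\begin{defn}[Minimal log discrepancies]
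For an lc singularity $(X\ni x,B)$, put
$$\mld(x,X,B):=\min\{a(E,X,B)\mid E\text{ is a divisor over }X\ni x\}.$$
We write $\MLD(d,\Ii)$ for the set of these numbers with $\dim X=d$ and $B\in\Ii$. The last condition says that the non-zero coefficients of $B$ lie in $\Ii$.
\end{defn}

\begin{defn}[$a$-lc thresholds]
Let $a\ge0$. For an lc singularity $(X\ni x,B)$ which is $a$-lc at $x$ and an $\Rr$-Cartier $\Rr$-divisor $G\ge 0$, put
$$a\text{-}\lct_x(X,B;G):=\sup\{t\ge0\mid (X,B+tG)\text{ is $a$-lc at }x\}.$$
We write $a$-$\LCT(d,\Ii,\Ii')$ for the set of these numbers with $\dim X=d$, $B\in\Ii$ and $G\in\Ii'$.
\end{defn}

\noindent\textbf{Minimal log discrepancies}. The following conjecture of Shokurov \cite[Problem 5]{Sho88} is one of the two ingredients of his approach to the termination of flips \cite{Sho04}. A proof of the other one, lower semicontinuity, is given in the recent preprint \cite{Lan26}.

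\begin{conj}[ACC for mlds]\label{conj: mld}
If $\Ii\subset[0,1]$ satisfies the descending chain condition (DCC), then $\MLD(d,\Ii)$ satisfies the ascending chain condition (ACC).
\end{conj}

The known cases include surfaces \cite{Ale93}, toric pairs \cite{Amb06}, exceptional singularities \cite{HLS19} and terminal threefold pairs \cite{HLL22}.
\vspace{2mm}

\noindent\textbf{$a$-lc thresholds}. There is a parallel conjecture for thresholds.

\begin{conj}[ACC for $a$-lc thresholds]\label{conj: alct}
If $a\ge 0$, and $\Ii\subset[0,1]$ and $\Ii'\subset[0,+\infty)$ are DCC sets, then $a$-$\LCT(d,\Ii,\Ii')$ is an ACC set.
\end{conj}

The case $a=0$ is a theorem of Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX14}. Birkar and Shokurov \cite{BS10} derived Conjecture \ref{conj: alct} from Conjecture \ref{conj: mld}. For ideals on a fixed klt variety, the two conjectures are equivalent by work of Kawakita \cite[Theorem 4.6]{Kaw18}. For varying varieties, Liu proved the following theorem. Our purpose is to give a simpler proof of it.

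\begin{thm}[{\cite[Theorem 1.6]{Liu18}}]\label{thm: main}
For each positive integer $d$, conditions (1) and (2) are equivalent.
\begin{enumerate}
\item No number in $[0,1)$ is an accumulation point from below of $\MLD(d,\Ii)$ for a DCC set $\Ii\subset[0,1)$.
\item Conjecture \ref{conj: alct} holds in dimension $d$ for all $0\le a<1$.
\end{enumerate}
\end{thm}

As in \cite[Theorems 1.7 and 1.8]{Liu18}, each implication is proved in a sharper form, for one value of $a$ at a time.

\begin{thm}\label{thm: alct to mld}
Fix a positive integer $d$ and $a\in(0,1)$. Suppose that, for all finite sets $\Ii_0\subset[0,1]$ and $\Ii_0'\subset[0,+\infty)$,
\begin{itemize}
\item $a$-$\LCT(d,\Ii_0,\Ii_0')$ is an ACC set, and
\item there are numbers $\alpha\in[0,a)$ arbitrarily close to $a$ for which $\alpha$-$\LCT(d,\Ii_0,\Ii_0')$ is an ACC set.
\end{itemize}
Then there is no DCC set $\Ii\subset[0,1]$ such that $\MLD(d,\Ii)$ accumulates at $a$ from below.
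\end{thm}

\begin{thm}\label{thm: mld to alct}
Fix a positive integer $d$ and $a\in(0,1)$. Suppose that there is no DCC set $\Jj\subset[0,1)$ such that $\MLD(d,\Jj)$ accumulates at $a$ from below. Then Conjecture \ref{conj: alct} holds for these $d$ and $a$.
\end{thm}

\begin{cor}[{cf.\ \cite[Corollary 1.9]{Liu18}}]\label{cor: tmld}
Assume condition (2) of Theorem \ref{thm: main}, and let $\Ii\subset[0,1]$ be a DCC set. Then the total minimal log discrepancies of $d$-dimensional lc pairs with coefficients in $\Ii$ can accumulate from below only at $1$.
\end{cor}

The substance lies in Theorem \ref{thm: alct to mld}, and we keep Liu's overall plan for it. Given singularities whose mlds increase to $a$, one modifies them until no log discrepancy lies in a fixed interval $[a,c)$. A bounded complement then produces increasing $\alpha$-lc thresholds. The idea of using the ACC at level $a$ to lower the coefficient of an extracted divisor is also Liu's.

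In \cite{Liu18} the modification has several stages. A precise inversion of adjunction and induction on dimension reduce the problem to klt singularities. An MMP isolates one divisor with log discrepancy less than $a$. A comparison of multiplicities on different models then creates the gap. The resulting boundary may have the irrational coefficient $1-a$, so Birkar's theorem on complements has to be extended to real coefficients, by means of \cite{Nak16}. Related reductions to a single divisor were later used in \cite{Jia19,HLL22,HL22}.

We replace these stages by repeated use of one observation. Under the ACC at level $a$, a pair which is not $a$-lc stays so when its boundary is multiplied by a uniform constant $\lambda<1$ (Lemma \ref{lem: lowering}). First, this lets us round DCC coefficients down to a finite set of rational numbers. Hence a small perturbation is enough for the reduction to klt singularities, and Birkar's theorem applies as it stands. Second, it lets us extract any divisor with log discrepancy in $[a,c)$ and give it the rational coefficient $1-c$, while the mld stays below $a$. Each extraction lowers the number of divisors with log discrepancy less than $c$, so the gap appears after finitely many steps (Proposition \ref{prop: gap}). We never need to isolate a single divisor.

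No result of \cite{Liu18} is used. The external results we need are Theorems \ref{thm: models}, \ref{thm: components}, \ref{thm: hmx} and \ref{thm: complements}, all of which the original proof also relies on.
\vspace{2mm}

\noindent\textit{Structure of the paper}. Section 2 fixes notation and recalls standard results. Section 3 estimates the thresholds of a complement in the presence of a gap, and Section 4 constructs the gap. The theorems above are deduced in Section 5.

\section{Notation and conventions}

Our terminology for pairs is that of \cite{KM98}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy.

\begin{defn}[Pairs and singularities]
In a \emph{pair} $(X,B)$, the $\Rr$-divisor $B$ is effective and $K_X+B$ is $\Rr$-Cartier. A \emph{singularity} $(X\ni x,B)$ is a pair together with a point $x$ of positive codimension, which need not be closed. It is lc, klt or $\Qq$-factorial if this holds near $x$, and we shrink $X$ around $x$ whenever convenient.

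A \emph{divisor over $X\ni x$} is a prime divisor $E$ over $X$ whose center $c_X(E)$ equals $\bar x$. For $a\ge 0$, the pair $(X,B)$ is \emph{$a$-lc at $x$} if $a(E,X,B)\ge a$ for all such $E$. The \emph{total minimal log discrepancy} $\tmld(X,B)$ of an lc pair is the minimum of $a(E,X,B)$ over all prime divisors $E$ over $X$, exceptional or not.
\end{defn}

A set of real numbers \emph{accumulates at $s$ from below} if it contains a strictly increasing sequence with limit $s$. We use the following elementary facts freely.

\begin{itemize}
\item[(F1)] If $s_i<s$ for all $i$ and $s_i\to s$, then $\{s_i\}$ is a DCC set which accumulates at $s$ from below. Finite unions, sums and products of DCC subsets of $[0,+\infty)$ are DCC sets.
\item[(F2)] A pair which is $a$-lc at $x$ is lc near $x$ (cf.\ \cite[Corollary 2.31]{KM98}).
\item[(F3)] For an $\Rr$-Cartier $G\ge0$, the function $t\mapsto a(E,X,B+tG)$ is affine and non-increasing. So, if $(X,B)$ is $a$-lc at $x$ and $t\ge0$, then $(X,B+tG)$ is $a$-lc at $x$ exactly when $t\le a\text{-}\lct_x(X,B;G)$.
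\item[(F4)] Let $(X\ni x,B)$ be lc, and let $E$ be a divisor over $X\ni x$ attaining the mld. Let $f\colon Y\to X$ be projective and birational, with $K_Y+B_Y=f^*(K_X+B)$ and $B_Y\ge0$. Let $y$ be the generic point of $c_Y(E)$. Then $f(y)=x$, so every divisor over $Y\ni y$ is a divisor over $X\ni x$, with the same log discrepancy. In particular, $\mld(y,Y,B_Y)=\mld(x,X,B)$.
\end{itemize}

\begin{thm}\label{thm: models}
Let $(X,B)$ be an lc pair.
\begin{enumerate}
\item \textup{(Dlt modification, \cite[Proposition 3.3.1]{HMX14})} There is a projective birational morphism $f\colon Y\to X$ with $Y$ $\Qq$-factorial and klt, such that $f^*(K_X+B)=K_Y+f_*^{-1}B+S$, where $S$ is the reduced exceptional divisor.
\item \textup{(\cite[Proposition 2.36]{KM98})} If $(X,B)$ is klt, then only finitely many prime divisors $F$ over $X$ have $a(F,X,B)<1$.
\item \textup{(\cite[Corollary 1.4.3]{BCHM10})} If $(X,B)$ is klt and $F$ is exceptional over $X$ with $a(F,X,B)<1$, then there is a projective birational morphism $Y\to X$, with $Y$ $\Qq$-factorial, whose only exceptional divisor is $F$.
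\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 18.22]{Kol92}}]\label{thm: components}
If $(X\ni x,B)$ is $\Qq$-factorial and lc, then the coefficients of the components of $B$ through $x$ add up to at most $\dim X$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{HMX14}}]\label{thm: hmx}
For every $d$ and all DCC sets $\Ii\subset[0,1]$ and $\Ii'\subset[0,+\infty)$, the set $0$-$\LCT(d,\Ii,\Ii')$ is an ACC set.
\end{thm}

\section{Complements}

We need Birkar's theorem only for rational coefficients and for the identity contraction $X\to X$.

\begin{thm}[{\cite[Theorem 1.8]{Bir19}}]\label{thm: complements}
Given $d$ and a finite set $\Ii_0\subset[0,1]\cap\Qq$, there is a positive integer $n$ with the following property. If $(X\ni x,B)$ is a klt singularity of dimension $d$ and $B\in\Ii_0$, then near $x$ there is a $\Qq$-divisor $G\ge0$ such that $(X,B+G)$ is lc and $n(K_X+B+G)$ is Cartier.
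\end{thm}

We always choose $n$ so that $n\Ii_0\subset\Zz$. Then $G\in\frac1n\Zz\cap[0,1]$, and all log discrepancies of $(X,B+G)$ lie in $\frac1n\Zz_{\ge0}$.

The next computation is a variant of the one in \cite[Lemma 6.3 and Theorem 6.4]{Liu18}. It allows any number of divisors with log discrepancy less than $a$.

\begin{lem}\label{lem: threshold}
Let $0\le\delta<\alpha<a<c$ satisfy $c(\alpha-\delta)\ge\alpha(a-\delta)$, and put
$$\tau(s):=\frac{s-\alpha}{s-\delta}\in[0,1)\qquad\text{for }s\in[\alpha,a].$$
Let $(X\ni x,B)$ be a $\Qq$-factorial singularity and $G\ge0$ an $\Rr$-divisor such that
\begin{itemize}
\item $(X\ni x,B+G)$ is lc and $\mu:=\mld(x,X,B)\in[\alpha,a)$,
\item no divisor $E$ over $X\ni x$ has $a(E,X,B)\in[a,c)$, and
\item $\delta$ is the minimum of $a(E,X,B+G)$ over the divisors $E$ over $X\ni x$ with $a(E,X,B)<a$.
\end{itemize}
Then $\tau(\mu)\le\alpha\text{-}\lct_x(X,B;G)<\tau(a)$.
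\end{lem}

\begin{proof}
We have $(1-\tau(s))s+\tau(s)\delta=\alpha$, and for each divisor $E$ over $X\ni x$,
\begin{equation}\label{eq: affine}
a(E,X,B+tG)=(1-t)\,a(E,X,B)+t\,a(E,X,B+G).
\end{equation}
Take $t=\tau(a)$, and let $E$ attain the minimum defining $\delta$. Then \eqref{eq: affine} is less than $(1-t)a+t\delta=\alpha$. By (F3), this gives the upper bound.

Now take $t=\tau(\mu)$ and any $E$. If $a(E,X,B)<a$, then \eqref{eq: affine} is at least $(1-t)\mu+t\delta=\alpha$. Otherwise $a(E,X,B)\ge c$, and \eqref{eq: affine} is at least
$$(1-t)c=\frac{\alpha-\delta}{\mu-\delta}\,c\ge\frac{\alpha-\delta}{a-\delta}\,c\ge\alpha.$$
This gives the lower bound.
\end{proof}

\section{Log discrepancies of non-canonical singularities}

Throughout this section, the dimension $d$ and the number $a\in(0,1)$ are fixed.

\begin{defn}
An \emph{$a$-sequence with coefficients in $\Ii$} is a sequence of $\Qq$-factorial klt singularities $(X_i\ni x_i,B_i)$ of dimension $d$, with $B_i\in\Ii$, whose mlds are less than $a$ and converge to $a$.
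\end{defn}

\subsection{From lc singularities to klt singularities}

\begin{lem}\label{lem: klt}
Suppose that $\MLD(d,\Ii)$ accumulates at $a$ from below for a DCC set $\Ii\subset[0,1]$. Then there is an $a$-sequence with coefficients in a DCC subset of $[0,1)$.
\end{lem}

\begin{proof}
Take lc singularities $(X_i\ni x_i,B_i)$ of dimension $d$, with $B_i\in\Ii$, whose mlds $\mu_i<a$ converge to $a$. By Theorem \ref{thm: models}(1) and (F4), after adding $1$ to $\Ii$ we may assume that each $X_i$ is $\Qq$-factorial and klt. Let $E_i$ attain $\mu_i$, and choose $\lambda_i\in(1-\frac1i,1)$ so close to $1$ that $a(E_i,X_i,\lambda_iB_i)<a$. By (F3), the singularity $(X_i\ni x_i,\lambda_iB_i)$ is klt and its mld lies in $[\mu_i,a)$. Its coefficients lie in $\{\lambda_kb\mid k\ge1,\ b\in\Ii\}\subset[0,1)$, which is a DCC set by (F1).
\end{proof}

\subsection{Lowering the coefficients}

\begin{lem}\label{lem: lowering}
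Suppose that $a$-$\LCT(d,\{0\},\Ii_0')$ is an ACC set for every finite set $\Ii_0'\subset[0,1]$. Then for every DCC set $\Ii\subset[0,1]$ there is $\lambda=\lambda(\Ii)\in(0,1)$ with the following property. If $(X\ni x,B)$ is a $\Qq$-factorial singularity of dimension $d$, $B\in\Ii$, and $(X,B)$ is not $a$-lc at $x$, then $(X,\lambda B)$ is not $a$-lc at $x$.
\end{lem}

Under condition (2) of Theorem \ref{thm: main} this is immediate from (F3): choose $\lambda$ so that $[\lambda,1)$ misses the ACC set $a$-$\LCT(d,\{0\},\Ii)$. To get by with finite sets we use the standard passage to limit coefficients, as in \cite[proof of Theorem 1.5]{MN15} and \cite[Proposition 6.2]{Liu18}.

\begin{proof}
Otherwise there are $\Qq$-factorial singularities $(X_i\ni x_i,B_i)$ of dimension $d$ with $B_i\in\Ii$, and numbers $\lambda_i\in[\frac12,1)$ tending to $1$, such that $(X_i,\lambda_iB_i)$ is $a$-lc at $x_i$ but $(X_i,B_i)$ is not. We may assume that all components of $B_i$ pass through $x_i$. By (F2) and Theorem \ref{thm: components}, the coefficients of $B_i$ add up to at most $2d$. The positive elements of $\Ii$ are bounded away from $0$, so the number of components is bounded. Since $\Ii$ is a DCC set, after passing to a subsequence we can write $B_i=\sum_{j=1}^mb_{ij}B_{ij}$, where $m\ge 1$ is fixed, the $B_{ij}$ are the components of $B_i$, and each $b_{ij}$ is non-decreasing in $i$, with limit $b_j\in(0,1]$.

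Put $D_i:=\sum_jb_jB_{ij}$ and $\rho_i:=\min_j(b_{ij}/b_j)$. Then $\rho_i\to1$ and $\rho_iD_i\le B_i\le D_i$. By (F3),
$$\lambda_i\rho_i\le a\text{-}\lct_{x_i}(X_i,0;D_i)<1.$$
Thus $a$-$\LCT(d,\{0\},\{b_1,\dots,b_m\})$ accumulates at $1$ from below, contrary to the hypothesis.
\end{proof}

\subsection{A gap above \texorpdfstring{$a$}{a}}

\begin{prop}\label{prop: gap}
Keep the hypothesis of Lemma \ref{lem: lowering}, and suppose that there is an $a$-sequence with coefficients in a DCC set $\Ii\subset[0,1]$. Then there are a finite set $\Ii_0\subset[0,1]\cap\Qq$, a number $c>a$, and an $a$-sequence $(X_i\ni x_i,B_i)$ with coefficients in $\Ii_0$, such that for every $i$, no divisor $E$ over $X_i\ni x_i$ has $a(E,X_i,B_i)\in[a,c)$.
\end{prop}

\begin{proof}
\emph{Step 1: rounding.} Let $\lambda:=\lambda(\Ii)$. Choose a positive integer $p$ such that $\frac1p\le(1-\lambda)b$ for all non-zero $b\in\Ii$. Each member $(X\ni x,B)$ of the given sequence then satisfies
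$$\lambda B\le\tfrac1p\lfloor pB\rfloor\le B.$$
Replace $B$ by $\frac1p\lfloor pB\rfloor$. By the second inequality, the singularity stays klt and its mld does not decrease. By the first inequality and Lemma \ref{lem: lowering}, the mld stays below $a$. So we have an $a$-sequence with coefficients in $\Jj:=\frac1p\Zz\cap[0,1]$.

\smallskip
\emph{Step 2: the choice of $c$.} Take rational numbers $c_k\in(a,1)$ converging to $a$. By (F1),
$$\Jj':=\Jj\cup\{1-a\}\cup\{1-c_k\mid k\ge1\}$$
is a DCC set. Let $\lambda':=\lambda(\Jj')$. Fix $c:=c_k$ with $k$ so large that $1-c\ge\lambda'(1-a)$, and put $\Ii_0:=\Jj\cup\{1-c\}$. Since all the $1-c_k$ were included in advance, we have $\Ii_0\cup\{1-a\}\subset\Jj'$. This is what allows the next step to be repeated with the same $c$.

\smallskip
\emph{Step 3: descent.} Let $(X\ni x,B)$ be a $\Qq$-factorial klt singularity of dimension $d$ with $B\in\Ii_0$ and $\mld(x,X,B)<a$. Let $N(x,X,B)$ be the number of divisors over $X\ni x$ with log discrepancy less than $c$. It is finite by Theorem \ref{thm: models}(2). Suppose that some divisor $F$ over $X\ni x$ has $e:=a(F,X,B)\in[a,c)$. We construct a $\Qq$-factorial klt singularity $(Y\ni y,B')$ of dimension $d$, with $B'\in\Ii_0$, such that
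\begin{equation}\label{eq: descent}
\mld(x,X,B)\le\mld(y,Y,B')<a\quad\text{and}\quad N(y,Y,B')<N(x,X,B).
\end{equation}

Let $E$ attain $\mld(x,X,B)$. Then $E\ne F$, and both have center $\bar x$, so both are exceptional over $X$. Let $f\colon Y\to X$ extract $F$ as in Theorem \ref{thm: models}(3), and let $y$ be the generic point of $c_Y(E)$. With $\widetilde B:=f_*^{-1}B$, put
$$B':=\widetilde B+(1-c)F,\qquad B_Y:=\widetilde B+(1-e)F,\qquad \Theta:=\widetilde B+(1-a)F.$$
Then $K_Y+B_Y=f^*(K_X+B)$, $B'\in\Ii_0$, $\Theta\in\Jj'$, and
$$\lambda'\Theta\le B'\le B_Y\le\Theta.$$
By (F4), $(Y,B_Y)$ is not $a$-lc at $y$, so neither is $(Y,\Theta)$. By Lemma \ref{lem: lowering}, neither is $(Y,\lambda'\Theta)$, and hence neither is $(Y,B')$.

On the other hand, $B'\le B_Y$ shows that $(Y\ni y,B')$ is klt. By (F4), it also shows that each divisor $P$ over $Y\ni y$ is a divisor over $X\ni x$ with
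$$a(P,Y,B')\ge a(P,X,B).$$
So the mld does not decrease, and every divisor counted by $N(y,Y,B')$ is counted by $N(x,X,B)$. Finally, $F$ is counted by $N(x,X,B)$, but it is not a divisor over $Y\ni y$. Indeed, $F$ is a divisor on $Y$, so $c_Y(E)=F$ would force $E=F$. This proves \eqref{eq: descent}.

\smallskip
Apply Step 3 to each member of the sequence from Step 1, and repeat for as long as some divisor over the marked point has log discrepancy in $[a,c)$. By \eqref{eq: descent}, the process stops for each member, and the resulting singularities still form an $a$-sequence.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: alct to mld}]
Suppose that $\MLD(d,\Ii)$ accumulates at $a$ from below for a DCC set $\Ii\subset[0,1]$. By Lemma \ref{lem: klt}, Proposition \ref{prop: gap} applies. Let $\Ii_0$, $c$ and $(X_i\ni x_i,B_i)$ be as in its conclusion, and put $\mu_i:=\mld(x_i,X_i,B_i)$. Let $n$ and $G_i$ be given by Theorem \ref{thm: complements}, so that $G_i\in\Ii_0':=\frac1n\Zz\cap[0,1]$. The numbers
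$$\delta_i:=\min\{a(E,X_i,B_i+G_i)\mid E\text{ is over }X_i\ni x_i,\ a(E,X_i,B_i)<a\}$$
lie in the finite set $\frac1n\Zz\cap[0,a)$. After passing to a subsequence, they are all equal to one number $\delta$.

Since $c>a$, the inequality $c(\alpha-\delta)\ge\alpha(a-\delta)$ holds for all $\alpha\in(\delta,a)$ close enough to $a$. By hypothesis, we can fix such an $\alpha$ for which $\alpha$-$\LCT(d,\Ii_0,\Ii_0')$ is an ACC set. For large $i$ we have $\mu_i\ge\alpha$, and Lemma \ref{lem: threshold} gives
$$\frac{\mu_i-\alpha}{\mu_i-\delta}\le\alpha\text{-}\lct_{x_i}(X_i,B_i;G_i)<\frac{a-\alpha}{a-\delta}.$$
As $\mu_i\to a$, these thresholds accumulate at $\frac{a-\alpha}{a-\delta}$ from below. This contradicts the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mld to alct}]
We follow the argument of Birkar and Shokurov \cite{BS10}, in the form given in \cite{Liu18}, and use Lemma \ref{lem: klt} to remove the coefficient $1$.

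Suppose that $t_i=a\text{-}\lct_{x_i}(X_i,B_i;G_i)$ is a strictly increasing sequence in $a$-$\LCT(d,\Ii,\Ii')$, where $\Ii$ and $\Ii'$ are DCC sets. Each $t_i$ is finite, so some component of $G_i$ passes through $x_i$. By (F2) and (F3), $(X_i,B_i+t_iG_i)$ is lc near $x_i$. Hence $t_i\le1/\min(\Ii'\setminus\{0\})$, and the $t_i$ have a finite limit $t$.

We have $0\text{-}\lct_{x_i}(X_i,B_i;G_i)\ge t_i$. By Theorem \ref{thm: hmx} and (F1), only finitely many of these lc thresholds are less than $t$. We may therefore assume that every $(X_i,B_i+tG_i)$ is lc. For $i\ge2$, put
$$s_i:=\left(1-\tfrac1i\right)t_i+\tfrac1i\,t\in(t_i,t).$$
By (F3), the pair $(X_i,B_i+s_iG_i)$ is lc and
$$\left(1-\tfrac1i\right)a\le\mld(x_i,X_i,B_i+s_iG_i)<a.$$
Since $s_i<t$ and $s_i\to t$, the coefficients of the $B_i+s_iG_i$ lie in a DCC subset of $[0,1]$ by (F1). Lemma \ref{lem: klt} now gives an $a$-sequence with coefficients in a DCC set $\Jj\subset[0,1)$. So $\MLD(d,\Jj)$ accumulates at $a$ from below, a contradiction.
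\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Mlds of lc singularities are non-negative, so they cannot accumulate at $0$ from below. Thus (2) implies (1) by Theorem \ref{thm: alct to mld}. Conversely, assume (1). Then (2) holds for $0<a<1$ by Theorem \ref{thm: mld to alct}, and for $a=0$ by Theorem \ref{thm: hmx}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: tmld}]
If $E$ attains $\tmld(X,B)$ and $x$ is the generic point of $c_X(E)$, then $\tmld(X,B)=\mld(x,X,B)$. So the numbers in question lie in $\MLD(d,\Ii)\cap[0,1]$, and Theorem \ref{thm: alct to mld} applies.
\end{proof}

\begin{rem}
The assumption $a<1$ matters only in Proposition \ref{prop: gap}. There it allows us to take $c<1$, so that the divisors with log discrepancy less than $c$ are finite in number and can be extracted with positive coefficients. Like \cite{Liu18}, the argument does not give Theorem \ref{thm: alct to mld} for $a\ge1$.
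\end{rem}

\end{document}
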